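# The Complexity of a Drinfel'd Double Is Not Subadditive

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the group algebra of a finite group scheme, the Krull dimension of the cohomology of the Drinfel'd double is at most the sum of the corresponding dimensions for the algebra and its dual. We show that this bound does not extend to arbitrary finite-dimensional Hopf algebras in any positive characteristic, and that no linear bound can replace it: the dimension for the double can grow quadratically in the two other dimensions. In characteristic 2, there is a counterexample of dimension 16. The question in characteristic zero is not decided here.

## Introduction

The complexity $c(A)$ of a finite-dimensional Hopf algebra $A$ is the rate of growth of the minimal projective resolution of its trivial module. Whenever the finite generation conjecture of P. Etingof and V. Ostrik holds for $A$ (cf. [EO]), it equals the Krull dimension of the cohomology ring. The behavior of this number under the passage to the dual $A^*$ and to the Drinfel'd double $D(A)$ has been studied by E. Friedlander and C. Negron in [FN], and by C. Negron and J. Plavnik in [NP].

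In positive characteristic, $c(D(A))$ cannot be bounded in terms of $c(A)$ alone, because a semisimple Hopf algebra can have a dual of arbitrarily large complexity. However, $D(A)$ is the product of a copy of $A$ and a copy of $A^*$, which suggests the inequality
$$c(D(A)) \le c(A) + c(A^*). \tag{$*$}$$
This holds for group algebras and, by a theorem of C. Negron, for the group algebras of all finite group schemes (cf. [N]). It is therefore natural to ask whether $(*)$, or at least some linear bound, holds for every finite-dimensional Hopf algebra. The answer is negative in every positive characteristic:

**Theorem.** Suppose that $K$ is a field of characteristic $p>0$ and that $s \ge 1$. Then there is a finite-dimensional Hopf algebra $A$ over $K$ with
$$c(A) = c(A^*) \le 2s \qquad\text{and}\qquad c(D(A)) \ge \lfloor s^2/2 \rfloor + 2s.$$
The cohomology rings of $A$, $A^*$, and $D(A)$ are finitely generated, and the three complexities are their Krull dimensions.

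We should say plainly what this result does not do. The more important question in this circle of ideas is whether complexity is a Morita invariant of finite tensor categories in characteristic zero, and we have not been able to settle it. Our Hopf algebras have semisimple analogues in characteristic zero, so they give no information about that case. We also do not know a place where $(*)$ has been put forward as a conjecture in full generality.

The ingredients of the construction are known. The Hopf algebras are the bismash products attached to exact factorizations of finite groups (cf. [T]), whose doubles were determined by E. Beggs, J. Gould, and S. Majid (cf. [BGM]). The factorizations come from the standard correspondence between radical rings and regular groups of affine transformations (cf. [R]). The groups of small rank are obtained by a counting argument due to A. Yu. Ol'shanskii (cf. [O]). Our contribution is the combination of these facts.

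The material is organized as follows: Section 1 reviews complexity and computes it for certain smash products. Section 2 expresses the three complexities of a bismash product as ranks of groups. Section 3 constructs the groups, proves the theorem, and gives two further examples.

Throughout, $K$ is a field of characteristic $p>0$, and all algebras and modules are finite-dimensional. The rank $\operatorname{rk}(G)$ of a finite $p$-group $G$ is the largest integer $r$ such that $G$ contains a subgroup isomorphic to $(\mathbb{Z}/p)^r$.

## 1 Complexity

### 1.1 Minimal resolutions

Suppose that $M$ is a module over an algebra $A$, with minimal projective resolution
$$M \longleftarrow P_0 \longleftarrow P_1 \longleftarrow P_2 \longleftarrow \cdots$$
The complexity of $M$ is the smallest integer $c \ge 0$ for which there is a constant $C$ with $\dim P_m \le C m^{c-1}$ for all $m \ge 1$. It is infinite if no such integer exists. For a Hopf algebra, $c(A)$ denotes the complexity of the trivial module $K$.

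An equivalence of module categories preserves minimal resolutions and composition lengths. Because the length and the dimension of a module agree up to a bounded factor, it also preserves complexity.

There is a general lower bound for the complexity of the double:

**Lemma 1.1.** For every finite-dimensional Hopf algebra $A$, we have
$$c(D(A)) \ge \max\{c(A), c(A^*)\}.$$

**Proof.** The double contains $A$ and $A^*$ as augmented subalgebras and is free over both. A minimal projective resolution of $K$ over $D(A)$ therefore restricts to a projective resolution over either subalgebra. This restriction contains the minimal resolution as a direct summand. ∎

### 1.2 Smash products

We use the following theorem of D. Quillen (cf. [Q]): for a finite $p$-group $F$, the finitely generated ring $H^*(F,K)$ has Krull dimension $\operatorname{rk}(F)$. Because $K[F]$ is local, the $m$th term of the minimal resolution of $K$ has dimension $|F| \dim H^m(F,K)$. It follows that $c(K[F]) = \operatorname{rk}(F)$.

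Now suppose that $F$ acts on a finite set $X$ and fixes a point $x \in X$. We form the smash product $K^X \# K[F]$ with the algebra of functions on $X$. It acts on $K$ through evaluation at $x$ and the trivial representation of $F$.

**Lemma 1.2.** The self-extension algebra of this module is $H^*(F,K)$, and its complexity is $\operatorname{rk}(F)$.

**Proof.** Because $x$ is fixed, its characteristic function $e_x$ is a central idempotent of the smash product. The corresponding direct factor is isomorphic to $K[F]$, and our module is the trivial module of this factor. Its minimal resolution is therefore the minimal resolution of $K$ over $K[F]$. ∎

## 2 Exact factorizations

### 2.1 Bismash products

An exact factorization of a finite group $G$ consists of subgroups $F$ and $\Gamma$ with $G = F\Gamma$ and $F \cap \Gamma = \{1\}$. It determines a Hopf algebra $A = A(G,F,\Gamma)$ of dimension $|G|$, the bismash product. We need three standard facts about it (cf. [T], [BGM]).

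1. As an algebra, $A$ is the smash product $K^{G/F} \# K[F]$. Its counit is given by evaluation at the trivial coset and the trivial representation of $F$.

2. As an augmented algebra, $A^*$ has the same description with $F$ and $\Gamma$ interchanged.

3. The categories of modules over $D(A)$ and over $D(K[G])$ are equivalent as $K$-linear monoidal categories.

### 2.2 The three complexities

These facts reduce our question to group theory:

**Proposition 2.1.** Suppose that $G = F\Gamma$ is an exact factorization of a finite $p$-group, and set $A = A(G,F,\Gamma)$. Then the cohomology rings of $A$, $A^*$, and $D(A)$ are those of $F$, $\Gamma$, and $G$, respectively, and
$$c(A) = \operatorname{rk}(F), \qquad c(A^*) = \operatorname{rk}(\Gamma), \qquad c(D(A)) = \operatorname{rk}(G).$$

**Proof.** (1) The trivial coset in $G/F$ is fixed by $F$, so the assertions about $A$ follow from Lemma 1.2. The same argument applies to $A^*$.

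(2) A monoidal equivalence preserves the unit object. For the assertions about $D(A)$, we may therefore replace it by $D(K[G])$. This algebra is the smash product $K^G \# K[G]$ for the conjugation action. Its counit is given by evaluation at the unit element of $G$ and the trivial representation. The unit element is fixed under conjugation, so Lemma 1.2 applies again. ∎

## 3 The examples

### 3.1 Nilpotent algebras and affine groups

Suppose that $V$ and $W$ are finite-dimensional vector spaces over $\mathbb{F}_p$ and that $\beta\colon V \times V \to W$ is bilinear. On $J = V \oplus W$, we define a product by
$$(v,w)(v',w') = (0,\beta(v,v')).$$
All products of three elements vanish, so $J$ is an associative nilpotent algebra. After adjoining a unit, we obtain the $p$-group $B = 1+J$. In $B$, we have
$$(1+(v,w))\,(1+(v',w')) = 1+\bigl(v+v',\; w+w'+\beta(v,v')\bigr).$$
The projection $B \to V$ is therefore a homomorphism with kernel $1+W$, and the two elements above commute if and only if $\beta(v,v') = \beta(v',v)$.

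The group $B$ acts on the additive group of $J$ by left multiplication. We let $G = J \rtimes B$ be the semidirect product, with multiplication
$$(a,b)(a',b') = (a+ba',\,bb').$$
Inside $G$, we consider
$$F = \{(0,b) \mid b \in B\} \qquad\text{and}\qquad \Gamma = \{(b-1,b) \mid b \in B\}.$$

**Lemma 3.1.**

1. $G = F\Gamma$ is an exact factorization, and both factors are isomorphic to $B$.

2. $\operatorname{rk}(G) \ge \dim V + 2\dim W$.

**Proof.** (1) Clearly, $F$ is a subgroup isomorphic to $B$. The same holds for $\Gamma$, because
$$(b-1,b)(b'-1,b') = (b-1+b(b'-1),\,bb') = (bb'-1,\,bb').$$
The two subgroups intersect trivially, and $|F||\Gamma| = |J||B| = |G|$. This proves the first assertion.

(2) Because $WJ=0$, the group $1+W$ is isomorphic to the additive group of $W$ and acts trivially on $J$. Hence $J \times (1+W)$ is an elementary abelian subgroup of $G$, of rank $\dim J + \dim W = \dim V + 2\dim W$. ∎

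### 3.2 Groups of small rank

It remains to choose $\beta$ so that $B$ has no large abelian subgroups. The following lemma is Ol'shanskii's counting argument (cf. [O]), in the form that we need.

**Lemma 3.2.** Suppose that $\dim W = s \ge 1$ and $\dim V = \lfloor s^2/2 \rfloor$. Then $\beta$ can be chosen so that $\operatorname{rk}(B) \le 2s$.

**Proof.** (1) Write $m = \dim V$, and choose $\beta$ uniformly among all bilinear maps. If $v_0,\dots,v_s \in V$ are linearly independent, the elements
$$\beta(v_i,v_j) - \beta(v_j,v_i), \qquad 0 \le i<j \le s,$$
are independent and uniformly distributed in $W$. There are $s(s+1)/2$ of them, so they all vanish with probability $p^{-s^2(s+1)/2}$.

The number of linearly independent tuples $(v_0,\dots,v_s)$ is strictly smaller than $p^{m(s+1)}$, which is at most $p^{s^2(s+1)/2}$. Hence there is a map $\beta$ that is not symmetric on any subspace of $V$ of dimension $s+1$.

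(2) Fix such a map, and let $E \subset B$ be an abelian subgroup. By Paragraph 3.1, $\beta$ is symmetric on the image of $E$ in $V$, so this image has at most $p^s$ elements. The kernel of $B \to V$ has $p^s$ elements. Therefore $|E| \le p^{2s}$, which implies the assertion. ∎

### 3.3 The main result

We can now prove the theorem stated in the introduction.

**Theorem 3.3.** For every $s \ge 1$, there is a finite-dimensional Hopf algebra $A$ over $K$ with
$$c(A) = c(A^*) \le 2s \qquad\text{and}\qquad c(D(A)) \ge \lfloor s^2/2 \rfloor + 2s.$$
The three cohomology rings are finitely generated, and these complexities are their Krull dimensions.

**Proof.** Choose $\beta$ as in Lemma 3.2, let $G = F\Gamma$ be the factorization from Lemma 3.1, and set $A = A(G,F,\Gamma)$. By Proposition 2.1, we have
$$c(A) = c(A^*) = \operatorname{rk}(B) \le 2s$$
and
$$c(D(A)) = \operatorname{rk}(G) \ge \lfloor s^2/2 \rfloor + 2s.$$
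The same proposition identifies the cohomology rings with those of $F$, $\Gamma$, and $G$, so the last assertion follows from Quillen's theorem. ∎

**Corollary 3.4.** Over no field of positive characteristic is there a constant $C$ such that
$$c(D(A)) \le C\,\bigl(c(A)+c(A^*)+1\bigr)$$
for all finite-dimensional Hopf algebras $A$. The inequality $(*)$ fails for the Hopf algebras of Theorem 3.3 whenever $s \ge 5$.

**Proof.** For these Hopf algebras, $c(A)+c(A^*) \le 4s$, while $c(D(A))$ grows at least quadratically in $s$. For $s \ge 5$, we have $\lfloor s^2/2 \rfloor + 2s > 4s$. ∎

### 3.4 The case of dimension 16

In characteristic 2, the construction also gives a small counterexample.

**Proposition 3.5.** If $p=2$, there is a Hopf algebra $A$ of dimension 16 with $c(A) = c(A^*) = 1$ and $c(D(A)) = 3$.

**Proof.** Take $V = W = \mathbb{F}_2$ and $\beta(v,v') = vv'$. The square of $1+(1,0)$ is $1+(0,1)$, so $B$ is cyclic of order 4 and has rank 1.

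The group $G$ has order 16, and its rank is at least 3 by Lemma 3.1. It is not abelian, because $B$ acts nontrivially on $J$, so its rank is exactly 3. The assertion follows from Proposition 2.1. ∎

### 3.5 The lower bound

The inequality opposite to $(*)$ fails as well. In fact, the bound in Lemma 1.1 can be attained when both $c(A)$ and $c(A^*)$ are large.

**Proposition 3.6.** For every $m \ge 1$, there is a Hopf algebra $A$ over $K$ with $c(A^*) = m$ and $c(A) = c(D(A)) = m+1$.

**Proof.** (1) Let $G = \mathbb{F}_p^m \times \mathbb{F}_p^m \times \mathbb{F}_p$ be the Heisenberg group, with multiplication
$$(x,y,z)(x',y',z') = (x+x',\,y+y',\,z+z'+x \cdot y').$$
The subgroups $F = \{(0,y,z)\}$ and $\Gamma = \{(x,0,0)\}$ form an exact factorization. They are elementary abelian of ranks $m+1$ and $m$.

(2) The image of an abelian subgroup of $G$ in $\mathbb{F}_p^{2m}$ is isotropic for the nondegenerate alternating form $x \cdot y' - x' \cdot y$. It therefore has dimension at most $m$, and the subgroup has order at most $p^{m+1}$. Hence $\operatorname{rk}(G) = m+1$, and Proposition 2.1 yields the assertion. ∎
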